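# Josephson multiplets and pure spin Josephson oscillations in spin-dependent superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the two members of a Cooper pair feel different biases, they are predicted to undergo Josephson oscillations with a common frequency and unequal amplitudes. For a spin-dependent superlattice, the evidence has been a simulation of a 50-site chain and perturbation theory on small clusters [Kreula *et al.*, arXiv:1308.3626]. Here, we derive the effect from the attractive Hubbard model on any regular bipartite lattice, with error bounds independent of the lattice size. We show that it occurs at every nonzero attraction in a sufficiently deep superlattice. At strong attraction we determine the whole Josephson signal. It consists of $2z-1$ equally spaced lines, where $z$ is the coordination number, and for the chain we give their weights in closed form. Furthermore, we find biases at which the lines merge and the two spins oscillate in antiphase, so that the Josephson oscillation carries spin but, to leading order, no particles.

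## I. Introduction

The ac Josephson effect turns a static bias into an oscillating flow of pairs. In an ultracold gas the bias $\delta_\sigma$ can be chosen separately for each spin. Both spins are then predicted to oscillate at $\omega_J=\delta_\uparrow+\delta_\downarrow$, with the current amplitude of one spin set by the bias of the other [1,2]. This spin-asymmetric Josephson effect has been derived for a weak link between BCS superfluids and for one pair in a double well [2].

Kreula, Heikkinen, Massel, and Törmä [3] proposed to observe it between the sublattices of a superlattice. Their simulations of a half-filled chain showed asymmetries of 39%, and above 100% at larger bias differences. They also saw the Josephson peak split into sub-peaks, whose shift and spacing they estimated on two and four sites. Later work treated plasma oscillations in mean-field theory [4]. To our knowledge, the number and weights of the sub-peaks have remained undetermined, and the superlattice effect has not been established in higher dimensions or at weak attraction.

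In this work, we settle these questions analytically. We first express the Josephson signal through a three-site operator, for every initial state and all times. We then solve its dynamics at strong attraction. The solution shows that every amplitude ratio other than 0 and 1 can be reached with unequal biases, including the ratio $-1$ of a pure spin oscillation.

Several ingredients are known. The coefficient $\alpha_\sigma$ below was found for a single pair in Ref. [2], and the spacing $V$ is the cluster estimate of Ref. [3]. Biased superexchange, its sign change, and its reduction to an Ising coupling appear in Refs. [5–7]. The splitting of a line by Ising neighbors is familiar from magnetic resonance [8]. We use the local Schrieffer–Wolff transformation [9–11] and Lieb's spin-reflection positivity [12].

## II. Spin-asymmetric Josephson effect at arbitrary attraction

Let $\Lambda=A\cup B$ be a finite connected bipartite lattice in which every site has $z$ neighbors. We write $x$ for sites of $A$, $y$ for sites of $B$, and $v$ for either. Define

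$$b_v^\dagger=c^\dagger_{v\uparrow}c^\dagger_{v\downarrow},\qquad p_v=n_{v\uparrow}n_{v\downarrow},\qquad s_v=n_{v\uparrow}+n_{v\downarrow}-2p_v .$$

Thus $s_v$ projects on single occupancy. With $\hbar=1$, the Hamiltonian after the superlattice is switched on is $H=H_0+T$, where

$$H_0=-uD+\sum_\sigma\delta_\sigma N_\sigma,\qquad T=-\sum_\sigma J_\sigma(K_\sigma+K_\sigma^\dagger).\tag{1}$$

Here, $D=\sum_vp_v$, $N_\sigma=\sum_{x\in A}n_{x\sigma}$, and $K_\sigma=\sum_{\langle xy\rangle}c^\dagger_{x\sigma}c_{y\sigma}$. Up to a conserved term, this is the model of Ref. [3] with $U=-u<0$. We split $K_\sigma=\sum_{m=-1}^1K_{\sigma,m}$, where $K_{\sigma,m}$ changes $D$ by $m$.

We assume that low-order processes are off resonance. Precisely, for some $\gamma>0$,

$$|k_\uparrow\delta_\uparrow+k_\downarrow\delta_\downarrow-Mu|\ge2\gamma\tag{2}$$

for all integers with $1\le|k_\uparrow|+|k_\downarrow|\le5$ and $|M|\le4$. This excludes only finitely many lines in the $(\delta_\uparrow,\delta_\downarrow)$ plane. The small parameter is $\epsilon=J/\gamma$, where $J=\max_\sigma J_\sigma$ and $J_\sigma>0$.

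As in Ref. [3], we identify the Josephson signal by its frequency. For any operator $O$, the function $\langle O\rangle(t)/|A|$ is a finite sum of exponentials $e^{i\omega t}$. Let $\{O\}_f(t)$ be the result of multiplying each of them by $f(\omega)$. Take $\chi(\omega)=\chi_0((\omega-\omega_J)/\gamma)$, where $\chi_0$ is a fixed smooth function, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. The Josephson signal is

$$n^J_\sigma(t)=\{N_\sigma\}_\chi(t),$$

and the corresponding real oscillation is $2\,\mathrm{Re}\,n^J_\sigma$.

We state the results here and prove them in the Appendices. **For every initial state and all times,**

$$n^J_\sigma(t)=\{Q_\sigma\}_\chi(t)+O(\epsilon^4),\tag{3}$$

$$Q_\sigma=J_\uparrow J_\downarrow\sum_{m,m'}\frac{[K_{\sigma,m},K_{-\sigma,m'}]}{[\omega_J-(m+m')u]\,(\delta_{-\sigma}-m'u)} .\tag{4}$$

The constant in the error depends only on $z$ and $\chi_0$ (Appendix A).

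Now fix any $u>0$ and $J_\sigma$, and increase both biases at a fixed ratio for which Eq. (2) holds with $\gamma\propto|\omega_J|$. Equation (3) then becomes

$$n^J_\sigma(t)=-\frac{uJ_\uparrow J_\downarrow}{\omega_J\,\delta_{-\sigma}^2}\,\{G\}_\chi(t)+O(\gamma^{-4}).\tag{5}$$

The operator $G$, given in Appendix B, is the same for both spins. With $g=\langle G\rangle(0)/|A|$, it obeys

$$\{G\}_\chi(t)=g\,e^{i\omega_Jt}+O\big((u+J)(|t|+\gamma^{-1})\big).$$

If the initial state is the half-filled ground state without bias, and $J_\uparrow=J_\downarrow=J$, then

$$g\ \ge\ \frac{\big(\sqrt{u^2+16J^2}-u\big)^2}{32J^2}>0 .\tag{6}$$

The first term of Eq. (5) is therefore of order $\gamma^{-3}$ and dominates the error over many Josephson periods. The spin-asymmetric effect thus occurs at every attraction and in every dimension. In a deep superlattice its amplitude ratio is $\delta_\uparrow^2/\delta_\downarrow^2$.

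## III. Josephson multiplet in superlattices

We turn to strong attraction. Fix $u$ and $\delta_\sigma$ such that Eq. (2) holds and $u\ge2\gamma$, and let $\epsilon$ be small. Let $\rho(t)=|\Lambda|^{-1}\sum_v\langle s_v\rangle(t)$ be the density of unpaired atoms. We assume only that

$$\rho(0)\le c\,\epsilon^2\tag{7}$$

for some constant $c$. This holds for the spin-balanced ground state without bias, at any filling and any $J_\uparrow/J_\downarrow$. It also holds for the half-filled grand-canonical state up to temperatures of order $u/\ln(u/J)$ (Appendix D).

Our main result, proved in Appendix C, is that **for all times**

$$\boxed{\,n^J_\sigma(t)=\alpha_\sigma\sum_{\ell=-(z-1)}^{z-1}w_\ell\,e^{i\Omega_\ell t}+O\big(\epsilon^4+\epsilon^6\gamma|t|\big).}\tag{8}$$

The constant in the error depends only on $z$, $c$, $\chi_0$, $u/\gamma$, and $\delta_\sigma/\gamma$. The amplitudes and frequencies are

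$$\alpha_\sigma=\frac{2uJ_\uparrow J_\downarrow}{\omega_J\,(u^2-\delta_{-\sigma}^2)},\qquad \Omega_\ell=\omega_J-z(e_A-e_B)+\ell V,\tag{9}$$

$$e_A=\sum_\sigma\frac{J_\sigma^2}{u-\delta_\sigma},\qquad e_B=\sum_\sigma\frac{J_\sigma^2}{u+\delta_\sigma},\qquad V=e_A+e_B.\tag{10}$$

The weights are expectation values in the initial state,

$$w_\ell=\frac{\langle F_\ell\rangle(0)}{|A|},\qquad F_\ell=\sum_{\langle xy\rangle}\Pi^\ell_{xy}\,b_x^\dagger b_y .\tag{11}$$

Here, $\Pi^\ell_{xy}$ projects on the configurations in which the other $z-1$ neighbors of $x$ hold $\ell$ more pairs than the other $z-1$ neighbors of $y$.

Each bond therefore acts as a junction whose bias is shifted by the frozen pairs around it. Since $\alpha_\sigma$ is of order $\epsilon^2$, Eq. (8) is accurate for $|t|\ll\gamma^3/J^4$. This is much longer than the beating time $1/|V|$, which is generically of order $\gamma/J^2$. The center of the multiplet is shifted by $z$ times the two-site estimate of Ref. [3].

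All lines have the same amplitude ratio,

$$\frac{\alpha_\uparrow}{\alpha_\downarrow}=\frac{u^2-\delta_\uparrow^2}{u^2-\delta_\downarrow^2}.\tag{12}$$

It is independent of dimension, filling, temperature, and mass imbalance, within the range of Eq. (7). For $0\le\delta_\uparrow<\delta_\downarrow<u$, it grows with both $\delta_\downarrow-\delta_\uparrow$ and $\delta_\downarrow+\delta_\uparrow$, as seen in the simulations of Ref. [3].

For the half-filled ground state with $J_\uparrow=J_\downarrow$, the total weight satisfies, uniformly in the lattice size,

$$W=\sum_\ell w_\ell=-\tfrac23\,z\,e_H+O(J/u)\ \ge\ \frac z6-O(J/u).\tag{13}$$

Here, $e_H$ is the ground-state value of $\langle\mathbf S_x\cdot\mathbf S_y\rangle$ per bond for the spin-$\frac12$ Heisenberg antiferromagnet on $\Lambda$.

In one dimension the multiplet is a triplet. Taking first $J/u\to0$ and then an infinite ring, we obtain

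$$\begin{aligned}w_0&=-\tfrac15+\tfrac83\ln2-\tfrac{169}{30}\zeta(3)+\tfrac{10}3\zeta(3)\ln2+\tfrac65\zeta(3)^2+\tfrac{65}{12}\zeta(5)-\tfrac{20}3\zeta(5)\ln2\approx0.21314,\\ w_{\pm1}&=\tfrac23\ln2-\tfrac16-\tfrac12w_0\approx0.18886 .\end{aligned}\tag{14}$$

Each side peak thus has 88.6% of the height of the central one. This order of limits is used only for Eq. (14).

## IV. Pure spin Josephson oscillations

Equation (12) is not restricted to $|\delta_\sigma|<u$. For any real $r\ne0,1$, the condition $\alpha_\uparrow/\alpha_\downarrow=r$ defines a nondegenerate conic in the bias plane. The lines excluded by Eq. (2) meet it in only finitely many points, so every such ratio can be realized.

The case $r=-1$ is the circle

$$\delta_\uparrow^2+\delta_\downarrow^2=2u^2.\tag{15}$$

On it, $n^J_\uparrow+n^J_\downarrow$ vanishes up to the error in Eq. (8), although each term is of order $\epsilon^2$. If $J_\uparrow=J_\downarrow=J$, then also $V=0$ and $e_A-e_B=-4J^2/\omega_J$. The multiplet collapses to one line, and up to the same error

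$$n^J_\downarrow(t)=-n^J_\uparrow(t)=\frac{4uJ^2\,W}{\omega_J^2(\delta_\downarrow-\delta_\uparrow)}\exp\!\Big[i\Big(\omega_J+\frac{4zJ^2}{\omega_J}\Big)t\Big].\tag{16}$$

By Eq. (13), this amplitude is nonzero on arbitrarily large lattices.

The sign change behind Eq. (16) is already contained in the single-pair formula of Ref. [2]. Equation (8) shows that it survives in the many-body system, even though one bias exceeds the binding energy. Pure spin supercurrents are known in junctions with magnetic elements [13]. Here, the pairs are singlets and the tunneling conserves spin. The statement concerns the Josephson band, since the quench also excites pair-breaking oscillations near $|u\pm\delta_\sigma|$, which the filter removes.

## V. Summary

In summary, we have derived the spin-asymmetric Josephson effect in superlattices of any size and dimension. It exists at every attraction. At strong attraction its amplitudes, frequencies, and weights are given by Eqs. (8)–(14), and on the circle (15) it becomes a pure spin oscillation. The results are asymptotic in $J/\gamma$. We have not evaluated the constants in the error bounds, so the accuracy at a particular value such as $u=10J$ is not quantified.

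## Appendix A: Operator form of the Josephson signal

Throughout the Appendices, $C$ denotes constants independent of $\Lambda$ and $t$.

We say that $O$ has *type* $\tau=(k_\uparrow,k_\downarrow,M)$ if commutation with $N_\uparrow$, $N_\downarrow$, and $D$ multiplies it by $k_\uparrow$, $k_\downarrow$, and $M$. Then $[H_0,O]=\nu_\tau O$, with

$$\nu_\tau=k_\uparrow\delta_\uparrow+k_\downarrow\delta_\downarrow-Mu.$$

Types add under commutation. An operator built from $j$ hops has $|k_\uparrow|+|k_\downarrow|\le j$, $|M|\le j$, and $k_\uparrow+k_\downarrow\equiv j \pmod 2$. For $O$ of type $\tau$, the Heisenberg equation gives the exact identity

$$\{O\}_{(\omega-\nu_\tau)f}=\{[T,O]\}_f .\tag{A1}$$

Call a frequency *off band* if $|\nu-\omega_J|\ge2\gamma$. By Eq. (2), all types with $j\le3$ are off band unless $k_\uparrow=k_\downarrow=1$. For these types, and $f$ supported where $\chi$ is, Eq. (A1) gives $\{O\}_f=\{[T,O]\}_{f/(\omega-\nu_\tau)}$.

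Filtering is convolution with $\check f(t)=(2\pi)^{-1}\int f(\omega)e^{i\omega t}d\omega$. Let $f=\chi/\prod_{i=1}^j(\omega-\nu_i)$ with all $\nu_i$ off band. As a function of $(\omega-\omega_J)/\gamma$, the product $\gamma^jf$ has compact support and bounded first two derivatives. Hence $\int|\check f|\,dt\le C\gamma^{-j}$, and

$$|\{O\}_f(t)|\le C\gamma^{-j}\|O\|/|A| .\tag{A2}$$

A $j$-fold commutator of $N_\sigma$ with components of $T$ involves only connected sets of bonds, so its norm is at most $CJ^j|A|$.

Apply Eq. (A1) twice to $N_\sigma$, using $[T,N_\sigma]=J_\sigma(K_\sigma-K_\sigma^\dagger)$. Any resulting term with $(k_\uparrow,k_\downarrow)\ne(1,1)$ can be iterated twice more, because third-order types have odd $k_\uparrow+k_\downarrow$. By Eq. (A2), it contributes $O(\epsilon^4)$. The remaining terms are

$$J_\uparrow J_\downarrow\sum_{m,m'}\{[K_{\sigma,m},K_{-\sigma,m'}]\}_{\chi f_m},\qquad f_m(\omega)=\frac1{\omega(\omega-\nu_1)},$$

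where $\nu_1=\delta_\sigma-mu$. The commutator has frequency $\nu=\omega_J-(m+m')u$, and

$$f_m(\omega)=f_m(\nu)-(\omega-\nu)\left[\frac1{\nu\,\omega(\omega-\nu_1)}+\frac1{\nu(\nu-\nu_1)(\omega-\nu_1)}\right].$$

Both $\nu$ and $\nu-\nu_1=\delta_{-\sigma}-m'u$ have modulus at least $2\gamma$. The term $f_m(\nu)$ gives $Q_\sigma$. In the other term, Eq. (A1) trades $\omega-\nu$ for a third hop. The result is off band, and one more iteration makes it $O(\epsilon^4)$. This proves Eq. (3).

If $u\ge2\gamma$, the terms of $Q_\sigma$ with $m+m'\ne0$ are themselves off band. Two iterations show that they too contribute only $O(\epsilon^4)$.

## Appendix B: Deep superlattice

Since $[K_\uparrow,K_\downarrow]=0$, the sum of $[K_{\sigma,m},K_{-\sigma,m'}]$ at fixed $m+m'$ vanishes. We may therefore subtract $1/\delta_{-\sigma}$ from $1/(\delta_{-\sigma}-m'u)$ in Eq. (4). For $u\le\gamma$, this gives

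$$Q_\sigma=\frac{uJ_\uparrow J_\downarrow}{\omega_J\delta_{-\sigma}^2}\Big([K_\sigma,[D,K_{-\sigma}]]+O(u/\gamma)|A|\Big).$$

Let $\kappa_{v\sigma}$ be the part of $K_\sigma$ on the bonds containing $v$, and let $\xi_v=+1$ on $A$ and $-1$ on $B$. Then

$$[D,K_{-\sigma}]=\sum_v\xi_v\kappa_{v,-\sigma}n_{v\sigma},\qquad [K_\sigma,n_{v\sigma}]=-\xi_v\kappa_{v\sigma}.$$

The double commutator thus equals $-G$, where $G=\sum_v\kappa_{v\uparrow}\kappa_{v\downarrow}$. This proves Eq. (5).

Moreover, $\|[H,G]-\omega_JG\|\le C(u+J)|A|$. Integrating the equation of motion and convolving with $\check\chi$ gives the stated time dependence of $\{G\}_\chi$.

For $J_\uparrow=J_\downarrow$, Lieb's theorem [12] states that the unbiased spin-balanced ground state is unique and has the form $\sum_{ab}\Psi_{ab}|a\rangle_\uparrow|b\rangle_\downarrow$. The matrix $\Psi$ is real and positive semidefinite, with $\mathrm{Tr}\,\Psi^2=1$. Put $X=\Psi^{1/2}\kappa_v\Psi^{1/2}$. By the Cauchy–Schwarz inequality,

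$$\langle\kappa_{v\uparrow}\kappa_{v\downarrow}\rangle=\mathrm{Tr}\,XX^{T}\ge(\mathrm{Tr}\,X\Psi)^2=\langle\kappa_{v\uparrow}\rangle^2 .$$

Since $\sum_v\langle\kappa_{v\uparrow}\rangle=-\langle T\rangle/2J$, we get $g\ge\langle T\rangle^2/(2J^2|\Lambda|^2)$.

Up to a conserved term, the unbiased Hamiltonian is

$$H_{\rm in}=\frac u2\sum_vs_v+T,\tag{B1}$$

so $\langle T\rangle$ is at most its ground-state energy $E_0$. A regular bipartite lattice has a perfect matching. The product of two-site ground states on that matching gives $E_0\le-|\Lambda|(\sqrt{u^2+16J^2}-u)/4$. This proves Eq. (6).

## Appendix C: Dynamics of the pairs

### 1. Two estimates

If $q$ changes the particle-number parity of site $v$, it is off-diagonal with respect to $s_v$. For any off-diagonal $q$,

$$|\langle q\rangle|\le2\|q\|\,\langle s_v\rangle^{1/2}.\tag{C1}$$

Let $\mathcal P_X$ project on the states with no singly occupied site in $X$. We call $q$ *inert* if $q\mathcal P_X=\mathcal P_Xq=0$ for a set $X$ of bounded size. Then

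$$|\langle q\rangle|\le\|q\|\sum_{v\in X}\langle s_v\rangle.\tag{C2}$$

The commutator of an inert operator with an operator that commutes with every $s_v$ is again inert.

Consider the commutator of two hops on distinct bonds that share a site, with no net change of $D$. It conserves the number of unpaired atoms on its three sites and changes the parity of the outer two. It is therefore inert.

### 2. Reduction to pair tunneling

By Appendix A, only $m'=-m$ matters in Eq. (4). The terms on distinct bonds are inert. On the paired states of one bond, $[K_{\sigma,\pm1},K_{-\sigma,\mp1}]$ acts as $\pm b_x^\dagger b_y$, and the $m=0$ term vanishes. The coefficient of $b_x^\dagger b_y$ is

$$\frac{J_\uparrow J_\downarrow}{\omega_J}\left(\frac1{\delta_{-\sigma}+u}-\frac1{\delta_{-\sigma}-u}\right)=\alpha_\sigma .$$

With $F=\sum_\ell F_\ell$, Eq. (C2) then gives

$$n^J_\sigma(t)=\alpha_\sigma\{F\}_\chi(t)+O\Big(\epsilon^4+\epsilon^2\!\int|\check\chi(t')|\,\rho(t-t')\,dt'\Big).\tag{C3}$$

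### 3. Normal form

We construct $S=S_1+\dots+S_4$, with $S_j$ of order $j$ in the tunneling. The order-$j$ part of $e^SHe^{-S}$ is $[S_j,H_0]+Y_j$, where $Y_j$ is Hermitian and is fixed by $S_1,\dots,S_{j-1}$. Decompose $Y_j$ into types and set

$$S_j=\sum_{\tau\ne0}Y_j^{(\tau)}/\nu_\tau .$$

All denominators have modulus at least $2\gamma$, by Eq. (2) and $u\ge2\gamma$. Each $S_j$ is anti-Hermitian and is a sum of terms on connected sets of at most $j$ bonds. Only $Z_j=Y_j^{(0)}$ remains at order $j$, and it vanishes for odd $j$. Hence

$$e^SHe^{-S}=H_0+Z_2+Z_4+R,\tag{C4}$$

where $Z_2$ and $Z_4$ commute with $\sum_vs_v$.

To bound $R$, let $r_0=\max(5,2z)$. We say that a sum of even terms, each on at most $r_0$ sites, has *strength* $h$ if the norms of the terms containing any given site add up to at most $h$. Then $S_j$ has strength $C\epsilon^j$, $Z_j$ has strength $C\gamma\epsilon^j$, and $H$ has strength $C\gamma$.

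Let $O$ act on at most $r_0$ sites. After $i-1$ commutations with such sums, each term acts on at most $ir_0$ sites. Therefore, for sums $L_i$ of strengths $h_i$,

$$\|[L_j,\dots[L_1,O]\dots]\|\le j!\,(2r_0)^j\,h_1\cdots h_j\,\|O\| .\tag{C5}$$

Replace $T$ by $\lambda T$ and $S_j$ by $\lambda^jS_j$. By Eq. (C5), the commutator series for $e^SOe^{-S}$ and for

$$[e^SHe^{-S},O]=e^{{\rm ad}S}\,{\rm ad}H\,e^{-{\rm ad}S}\,O$$

converge for complex $|\lambda|\le1/(C\epsilon)$. Their norms there are at most $C\|O\|$ and $C\gamma\|O\|$, respectively. Cauchy's estimates at $\lambda=1$ give

$$\|e^SOe^{-S}-O-[S_1,O]\|\le C\epsilon^2\|O\|,\qquad\|[R,O]\|\le C\gamma\epsilon^5\|O\|.\tag{C6}$$

### 4. Density of unpaired atoms

A tilde denotes expectation values in the state rotated by $e^S$, which evolves under Eq. (C4). The rotation changes each $s_v$ by $O(\epsilon)$ in norm. By the triangle inequality, $|\sqrt\rho-\sqrt{\tilde\rho}|\le C\epsilon$.

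Only $R$ changes $\tilde\rho$. The commutator $[R,s_v]$ is off-diagonal with respect to $s_v$, so Eqs. (C1) and (C6) give $|d\tilde\rho/dt|\le C\gamma\epsilon^5\sqrt{\tilde\rho}$. With Eq. (7), it follows that

$$\rho(t),\ \tilde\rho(t)\le C\epsilon^2\qquad\text{for }|t|\le(\gamma\epsilon^4)^{-1}.\tag{C7}$$

### 5. Ising dynamics

Let $T_\tau$ be the components of $T$. Since $Y_2=\frac12[S_1,T]$, we have $Z_2=\frac12\sum_\tau[T_\tau,T_\tau^\dagger]/\nu_\tau$. Its terms on distinct bonds are inert. Evaluating the others on paired states shows that $Z_2-H_I$ is a sum of inert terms, of strength $C\gamma\epsilon^2$, where

$$H_I=-\sum_{\langle xy\rangle}\big[e_A\,p_x(1-p_y)+e_B\,p_y(1-p_x)\big].$$

Moving a pair from $y$ to $x$ changes $H_0+H_I$ by $\omega_J-ze_A+ze_B+\ell V$. Hence, exactly,

$$[H_0+H_I,F_\ell]=\Omega_\ell F_\ell .$$

The terms of $F_\ell$ commute with every $s_v$. Equations (C2), (C4), and (C6) thus give

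$$\Big|\Big(\frac d{dt}-i\Omega_\ell\Big)\widetilde{\langle F_\ell\rangle}\Big|\le C\gamma\,(\epsilon^2\tilde\rho+\epsilon^4)\,|A| .$$

Each term of $[S_1,F_\ell]$ changes the parity of a site. By Eqs. (C1), (C6), and (C7), $\langle F_\ell\rangle$ and $\widetilde{\langle F_\ell\rangle}$ therefore differ by $O(\epsilon^2)|A|$. Integrating in time, we obtain

$$\Big|\frac{\langle F_\ell\rangle(t)}{|A|}-w_\ell e^{i\Omega_\ell t}\Big|+\rho(t)\le C(\epsilon^2+\gamma\epsilon^4|t|)\tag{C8}$$

in the time range of Eq. (C7). Outside that range Eq. (C8) is trivial, because its left side is bounded.

Finally, insert Eq. (C8) into Eq. (C3). We have $\int|\check\chi(t)|(1+\gamma|t|)\,dt\le C$, and $\chi(\Omega_\ell)=1$ for small $\epsilon$. This proves Eq. (8).

The symmetric case $\delta_\uparrow=\delta_\downarrow$ violates Eq. (2) through $k_\uparrow=-k_\downarrow$, $M=0$. If the other conditions hold, the proof applies with types labeled by $(k_\uparrow+k_\downarrow,M)$. The additional terms in $Q_\sigma$ and $Z_2$ conserve $D$ but change $N_\uparrow-N_\downarrow$, so they are inert. Equation (8) therefore holds in this case as well.

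## Appendix D: Initial states and weights of the lines

### 1. Validity of Eq. (7)

By Eq. (C1), $|\langle T\rangle|\le2zJ|\Lambda|\sqrt\rho$. A fully paired configuration has $\langle H_{\rm in}\rangle=0$. Every spin-balanced ground state therefore satisfies $u\rho/2\le2zJ\sqrt\rho$, that is, $\rho\le16z^2J^2/u^2$.

For the Gibbs state of $H_{\rm in}$ at temperature $\theta$, compare the free energy with that of the uniform mixture of paired configurations, which is $-\theta|\Lambda|\ln2$. By subadditivity, the entropy per site is at most $\ln2+\rho\ln(e/\rho)$. Hence

$$\frac{u\rho}2-2zJ\sqrt\rho\le\theta\rho\ln(e/\rho).$$

If $\theta[1+2\ln(u/J)]\le u/4$, then either $\rho\le J^2/u^2$ or $u\rho/4\le2zJ\sqrt\rho$. In both cases $\rho\le64z^2J^2/u^2$.

### 2. Total weight

Let $J_\uparrow=J_\downarrow$ at half filling, and define the pseudospins

$$\eta_v^+=\xi_vb_v^\dagger,\qquad \eta^z_v=(n_{v\uparrow}+n_{v\downarrow}-1)/2.$$

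The ground state is a pseudospin singlet. This follows from Lieb's theorem for the half-filled repulsive model [12] by a particle–hole transformation of one spin. Thus

$$\langle b_x^\dagger b_y\rangle=-\tfrac23\langle\boldsymbol\eta_x\cdot\boldsymbol\eta_y\rangle.$$

Let $T_M$ be the part of $T$ that changes $D$ by $M$, and put $S'=(T_{-1}-T_1)/u$. Applying Eq. (C5) to each term of $H_{\rm in}$ gives

$$e^{S'}H_{\rm in}e^{-S'}=\frac u2\sum_vs_v+T_0+[S',T_0]+\frac{[T_{-1},T_1]}u+O(J^3/u^2)|\Lambda| .$$

The first term is nonnegative, and $T_0$ consists of inert terms. Each term of $[S',T_0]$ changes $D$, so it has no matrix elements between paired states and its expectation is controlled by $\sqrt\rho$. Up to inert terms, the fourth term is

$$\frac{4J^2}u\sum_{\langle xy\rangle}\big(\boldsymbol\eta_x\cdot\boldsymbol\eta_y-\tfrac14\big).$$

In the rotated ground state $\rho=O(J^2/u^2)$, so all corrections are $O(J^3/u^2)|\Lambda|$. Compare with the trial state obtained by applying $e^{-S'}$ to the Heisenberg ground state. This shows that the bond average of $\langle\boldsymbol\eta_x\cdot\boldsymbol\eta_y\rangle$ is at most $e_H+O(J/u)$.

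The bond average is also at least $e_H$, since replacing singly occupied sites by maximally mixed pseudospins does not change it. The Néel state gives $e_H\le-\frac14$, and Eq. (13) follows.

### 3. Weights in one dimension

On a fixed ring, the Heisenberg ground state is unique [14]. The preceding estimate shows that the Hubbard ground state converges to it as $J/u\to0$.

Label the bond by sites $1,2$ and its outer neighbors by $0,3$. Then $b_1^\dagger b_2$ becomes $-S_1^+S_2^-$, and

$$\Pi^0=\tfrac12+2S_0^zS_3^z,\qquad\Pi^{\pm1}=\big(\tfrac12\pm S_0^z\big)\big(\tfrac12\mp S_3^z\big).$$

Terms linear in $S^z$ vanish, because the ground state is real and invariant under spin reversal. There are two bonds per site of $A$, so

$$w_0=-2c_1-4c_4,\qquad w_{\pm1}=-c_1+2c_4 .$$

Here, $c_1=\langle S_1^zS_2^z\rangle$ and $c_4=\langle S_0^zS_1^+S_2^-S_3^z\rangle$. By isotropy, $c_4=\langle S_0^+S_1^zS_2^zS_3^-\rangle$. For the infinite chain, these correlators are [15]

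$$c_1=\tfrac1{12}-\tfrac13\ln2,$$

$$c_4=\tfrac1{120}-\tfrac12\ln2+\tfrac{169}{120}\zeta(3)-\tfrac56\zeta(3)\ln2-\tfrac3{10}\zeta(3)^2-\tfrac{65}{48}\zeta(5)+\tfrac53\zeta(5)\ln2 .$$

Substitution gives Eq. (14).
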